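\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{defi}{Definition}
\newtheorem{conj}[defi]{Conjecture}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thr}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{question}[defi]{Question}
\newtheorem{innerrecall}{Theorem}
\newenvironment{recall}[1]{\renewcommand\theinnerrecall{#1}\innerrecall}{\endinnerrecall}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\wt}{wt}

\title{The minimum number of bicliques in twin-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
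\maketitle

\begin{abstract}
A biclique of a graph is a maximal induced complete bipartite subgraph. In 2015, Groshaus and Montero conjectured that a large connected twin-free graph with at least $2^k+k-1$ vertices has at least $k^2$ bicliques. We disprove this conjecture and show that the correct bound is $\lceil 3k^2/4\rceil$ for all sufficiently large $k$, with a unique extremal graph of order $2^k+k-1$. Hence the minimum number of bicliques in a connected twin-free graph of order $n$ is $\frac34(\log_2 n)^2+O(\log n)$. For graphs without an induced $4$-cycle, we prove that the conjectured bound $k^2$ does hold when $k$ is large. The proofs translate the problem into one about set families, as Cambie and Wagner did for maximal independent sets.
\end{abstract}

\section{Introduction}

\subsection{History on the maximum number of bicliques}

A \emph{biclique} of a graph $G$ is an inclusion-maximal set of vertices that induces a complete bipartite graph with two non-empty \emph{sides}. We write $b(G)$ for the number of bicliques of $G$.

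The largest possible value of $b(G)$ behaves much like the largest possible number of maximal independent sets, which is of order $3^{n/3}$ for graphs with $n$ vertices by a theorem of Moon and Moser~\cite{MM65}. Prisner~\cite{Prisner} proved that a bipartite graph has at most $2^{n/2}$ bicliques, and he constructed non-bipartite graphs for which the number is of order $3^{n/3}$. Gaspers, Kratsch and Liedloff~\cite{GKL} later showed that
\[
b(G)\le \frac{3^{n/3}}{3^{1/3}-1}
\]
for every graph of order $n$, which determines the maximum up to a constant factor.

\subsection{The minimum number of bicliques}

Two vertices are \emph{twins} if they have the same open neighbourhood. A biclique that contains a vertex also contains all its twins, so adding twins makes a graph larger without changing $b(G)$. The minimum is therefore studied for \emph{twin-free} graphs, also called false-twin-free graphs.

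This problem arose in work of Groshaus, Guedes and Montero~\cite{GGM} on iterated biclique graphs. They showed that connected twin-free graphs with at least $13$ vertices have at least $7$ bicliques. Groshaus and Montero~\cite{GM} then proved the sharp bound $b(G)\ge\lceil n/2\rceil$ for connected twin-free graphs of order $n\ge4$ that are triangle-free, or that belong to a certain subclass of the graphs without an induced $C_4$. For arbitrary twin-free graphs, recording the position of each vertex relative to each biclique gives $b(G)\ge\log_3 n$, and we are not aware of a general lower bound of larger order in the literature. For the related problem of partitioning the edges into complete bipartite graphs, a logarithmic bound is the truth, as shown by Alon, Bohman and Huang~\cite{ABH}.

All extremal graphs in this paper come from the following family.

\begin{defi}\label{def:G}
Let $p\ge q\ge0$ with $p+q\ge2$. The graph $G_{p,q}$ consists of the disjoint union of $K_p$ and $K_q$, called the \emph{core}, and an independent set that contains one vertex $v_S$ with $N(v_S)=S$ for each non-empty subset $S$ of the core. We write
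\[
G_k=G_{\lceil k/2\rceil,\lfloor k/2\rfloor}\qquad\text{and}\qquad \beta_k=\left\lceil \frac{3k^2}{4}\right\rceil .
\]
\end{defi}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\coordinate (a) at (1.5,2); \coordinate (b) at (3.5,2); \coordinate (c) at (6,2);
\draw[thick] (a)--(b);
\draw (0,0)--(a);
\draw (a)--(1.25,0)--(b);
\draw (2.5,0)--(b);
\draw (a)--(3.75,0)--(b); \draw (3.75,0)--(c);
\draw (a)--(5,0)--(c);
\draw (b)--(6.25,0)--(c);
\draw (7.5,0)--(c);
\foreach \x in {0,1.25,2.5,3.75,5,6.25,7.5}{\draw[fill] (\x,0) circle (0.1);}
\foreach \v in {a,b,c}{\draw[fill=white] (\v) circle (0.1);}
\end{tikzpicture}
\caption{The graph $G_3=G_{2,1}$, with its three core vertices on top.}
\end{figure}

Groshaus and Montero observed that $G_{k,0}$ has $2^k+k-1$ vertices and only $k^2$ bicliques, and they conjectured that this is optimal.

\begin{conj}[\cite{GM}]\label{conj:GM}
Let $G$ be a connected twin-free graph of order $n$, where $2^k+k-1\le n<2^{k+1}+k$. Then $b(G)\ge\lceil n/2\rceil$ if $n\le75$, and $b(G)\ge k^2$ if $n>75$.
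\end{conj}

They also proposed a stronger conjecture, in which $k^2$ is replaced by a linear interpolation between $k^2$ and $(k+1)^2$. The same graph appears in the work of Cambie and Wagner~\cite{CW}, who proved that $G_{k,0}$ is the unique largest twin-free graph without isolated vertices that has $k+1$ maximal independent sets. Their idea is to encode the vertices by distinct binary vectors, to realise these vectors as neighbourhoods in a small clique, and to finish with an extremal result on set families.

Our argument for bicliques also involves neighbourhoods in a small set of vertices. This set need not be a clique, so we locate it by linear algebra. The resulting problem on set families involves Mantel's theorem, and its solution is a pair of cliques. This leads to our main theorem, proved in Section~\ref{sec:graphs}.

\begin{thr}\label{thr:main}
Let $k$ be sufficiently large, and let $G$ be a twin-free graph of order $n$ without isolated vertices such that $b(G)\le\beta_k$. Then $n\le2^k+k-1$, with equality if and only if $G\cong G_k$. Moreover, if $n\ge0.9\cdot2^k$, then $b(G)=\beta_k$ and $G$ is obtained from $G_k$ by deleting vertices outside the core.
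\end{thr}

Let $f(n)$ be the minimum of $b(G)$ over all twin-free graphs of order $n$ without isolated vertices. The next theorem shows that both conjectures of Groshaus and Montero fail for every $n\ge134$. It also shows that $f$ is close to a step function. All its upper bounds come from connected graphs, so it remains true if the minimum is restricted to connected graphs. Logarithms are to base $2$.

\begin{thr}\label{thr:alln}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $k\ge7$ and $2^k+k-1\le n<2^{k+1}+k$, then $f(n)\le\beta_{k+1}<k^2$.
\item We have $f(n)=\frac34(\log n)^2+O(\log n)$.
\item If $k$ is sufficiently large and $(\frac12+\frac1k)2^k\le n\le2^k+k-1$, then $\beta_k-O(\log^2k)\le f(n)\le\beta_k$. If in addition $n\ge0.9\cdot2^k$, then $f(n)=\beta_k$.
\end{enumerate}
\end{thr}

The graph $G_k$ has many induced $4$-cycles, whereas $G_{k,0}$ has none. In Section~\ref{sec:C4} we prove that, for large $k$, induced $4$-cycles are the only reason for the failure of Conjecture~\ref{conj:GM}.

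\begin{thr}\label{thr:C4}
Let $k$ be sufficiently large, and let $G$ be a twin-free graph of order $n$ with no isolated vertex and no induced $C_4$. If $b(G)\le k^2$, then $n\le2^k+k-1$, with equality if and only if $G\cong G_{k,0}$.
\end{thr}

Section~\ref{sec:conc} discusses small values of $k$ and the orders for which $f(n)$ is not yet known exactly.

\section{Twin-free graphs}\label{sec:graphs}

We begin with the construction and with a quick proof that $f(n)$ has order $(\log n)^2$. The exact result is obtained in Subsections~\ref{subsec:core} and~\ref{subsec:proof}.

Every induced complete bipartite subgraph with non-empty sides extends to a biclique, whose sides contain the given ones. In particular, every edge lies in a biclique. If $H$ is an induced subgraph of $G$ and we extend a biclique $X$ of $H$ to a biclique of $G$, then the extension meets $V(H)$ in exactly $X$. Hence $b(H)\le b(G)$.

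\begin{prop}\label{prop:constr}
The graph $G_{p,q}$ is connected and twin-free, and $b(G_{p,q})=p^2+pq+q^2$. In particular, $b(G_k)=\beta_k$. If $k\ge2$ and $2k+1\le n\le2^k+k-1$, then there is a connected twin-free graph of order $n$ with at most $\beta_k$ bicliques.
\end{prop}

\begin{proof}
Let $M$ be the core and $I$ the set of all other vertices. The vertex $v_M$ makes the graph connected. The vertices of $I$ have distinct neighbourhoods, and a core vertex $d$ has no twin since it is the only neighbour of $v_{\{d\}}$.

Consider a biclique with sides $P$ and $Q$. As $I$ is independent, we may assume that $P\subseteq M$, and then $|P|\le2$. If $P=\{d,e\}$, then $d$ and $e$ lie in different cliques and $Q=\{v_S: d,e\in S\}$. This gives $pq$ possibilities. If $P=\{d\}$, then $Q$ is a maximal independent subset of $N(d)$. So either $Q=\{v_S:d\in S\}$, or $Q=\{e\}\cup\{v_S:d\in S,\ e\notin S\}$ for another vertex $e$ in the clique of $d$. This gives $p^2+q^2$ possibilities.

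Conversely, each of these complete bipartite graphs extends to a biclique without gaining a vertex of $I$, and their intersections with $I$ are distinct. Thus $b(G_{p,q})=p^2+pq+q^2$, which equals $k^2-\lfloor k^2/4\rfloor=\beta_k$ for $G_k$.

For the last statement, take any induced subgraph of $G_k$ of order $n$ that contains $M$, $v_M$ and all vertices $v_{\{d\}}$.
\end{proof}

Table~\ref{tab:values} compares the two constructions. Note that $G_6$ has $27<\lceil 69/2\rceil$ bicliques, so the part of Conjecture~\ref{conj:GM} about $n\le75$ is false as well.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $2^k+k-1$ & $b(G_{k,0})$ & $b(G_k)$\\
\hline
6&69&36&27\\
7&134&49&37\\
8&263&64&48\\
9&520&81&61\\
10&1033&100&75\\
\hline
\end{tabular}
\caption{The order and the number of bicliques of $G_{k,0}$ and $G_k$.}\label{tab:values}
\end{table}

We now turn to lower bounds. Let $G$ be twin-free, and fix a non-empty independent set $I$. The \emph{trace} of a biclique is its intersection with $I$, which is always contained in one side. We identify subsets of $I$ with their indicator functions in $\mathbb R^I$. For $z\in V(G)\setminus I$, let $x_z$ be the indicator function of $N(z)\cap I$. For disjoint sets $A,B\subseteq V(G)\setminus I$, put
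\[
x_A=\prod_{a\in A}x_a\qquad\text{and}\qquad x_{A,B}=\prod_{a\in A}x_a\prod_{b\in B}(1-x_b).
\]
We call $(A,B)$ a \emph{pattern} if $A\neq\emptyset$, both $A$ and $B$ are independent, and all edges between $A$ and $B$ are present. The set $B$ may be empty. The \emph{support} of the pattern is $A\cup B$.

\begin{lem}\label{lem:trace}
If $(A,B)$ is a pattern and $x_{A,B}\ne0$, then some biclique contains $A\cup B$ and has trace $x_{A,B}$.
\end{lem}

\begin{proof}
Let $T\subseteq I$ be the set with indicator function $x_{A,B}$. The sets $A$ and $B\cup T$ are the sides of an induced complete bipartite graph. Extend it to a biclique with sides $P\supseteq A$ and $Q\supseteq B\cup T$. Since $Q$ meets $I$, the side $P$ does not. A vertex of $Q\cap I$ is adjacent to all of $A$ and to no vertex of $B$, so it belongs to $T$.
\end{proof}

Different patterns can give the same trace. To avoid this, we restrict the supports to a suitable set family. This is the well-known family of standard monomials, see for instance Anstee, R\'onyai and Sali~\cite{ARS}. We include the short argument. A family is \emph{down-closed} if it contains all subsets of its members.

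\begin{lem}\label{lem:basis}
There is a down-closed family $\K=\K_I$ of subsets of $V(G)\setminus I$ such that the functions $x_\sigma$ with $\sigma\in\K$ form a basis of $\mathbb R^I$. In particular, $|\K|=|I|$. The functions $x_{A,B}$ with $A\cap B=\emptyset$ and $A\cup B\in\K$ are non-zero and pairwise distinct.
\end{lem}

\begin{proof}
Since $G$ is twin-free, the vertices of $I$ have distinct neighbourhoods, all contained in $V(G)\setminus I$. So each single vertex of $I$ has an indicator function of the form $x_{A,B}$, and the functions $x_\sigma$ span $\mathbb R^I$.

Give the vertices of $V(G)\setminus I$ distinct powers of $2$ as values, and order the subsets by their total value. Let $\K$ consist of those $\sigma$ for which $x_\sigma$ is not a linear combination of functions $x_\tau$ with $\tau<\sigma$. The corresponding functions form a basis. Suppose that $x_\sigma=\sum_{\tau<\sigma}c_\tau x_\tau$ and $z\notin\sigma$. Multiplying by $x_z$ gives $x_{\sigma\cup\{z\}}=\sum_{\tau<\sigma}c_\tau x_{\tau\cup\{z\}}$, where $\tau\cup\{z\}<\sigma\cup\{z\}$. Hence $\K$ is down-closed.

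Finally, if $A\cup B\in\K$, then
\[
x_{A,B}=\sum_{A\subseteq\sigma\subseteq A\cup B}(-1)^{|\sigma\setminus A|}x_\sigma
\]
is the expansion of $x_{A,B}$ in this basis. It is non-zero, and it determines both $A$ and $A\cup B$.
\end{proof}

A single vertex, a non-adjacent pair and an independent triple are each the support of one pattern, while an adjacent pair is the support of two. Accordingly, we define the \emph{weight} of a family $\F$ of vertex sets by
\begin{align*}
\wt(\F)={}&\#\{\text{singletons in }\F\}+\#\{\text{non-adjacent pairs in }\F\}\\
&+2\cdot\#\{\text{adjacent pairs in }\F\}+\#\{\text{independent triples in }\F\}.
\end{align*}
Lemmas~\ref{lem:trace} and~\ref{lem:basis} give
\begin{equation}\label{eq:key}
|\K|=|I|\qquad\text{and}\qquad \wt(\K)\le b(G).
\end{equation}
So we have to bound the size of a down-closed family in terms of its weight. A crude estimate already gives $f(n)\ge(\frac12-o(1))(\log n)^2$.

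\begin{prop}\label{prop:crude}
If $G$ is a twin-free graph of order $n$ without isolated vertices and $b(G)=b$, then $n\le4b^2\,2^{\sqrt{2b}}$.
\end{prop}

\begin{proof}
The $2b$ sides of the bicliques cover $V(G)$, so one of them is an independent set $I$ with $|I|\ge n/(2b)$. By~\eqref{eq:key}, the singletons and pairs in $\K$ form a graph with at most $b$ vertices and at most $b$ edges. Repeatedly removing a vertex of minimum degree orders its vertices so that each has at most $\sqrt{2b}$ later neighbours. A non-empty member of $\K$ consists of its first vertex and some of the later neighbours of that vertex. Thus $|I|\le1+b\,2^{\sqrt{2b}}\le2b\,2^{\sqrt{2b}}$.
\end{proof}

\subsection{Down-closed families of small weight}\label{subsec:core}

From now on, $k$ is sufficiently large and all implied constants are absolute. The first lemma explains the factor $\frac34$. The triangle count in its proof is the classical one of Nordhaus and Stewart~\cite{NS}.

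\begin{lem}\label{lem:mantel}
Let $M$ be a set of $m\ge5$ vertices containing $r$ non-adjacent pairs and $t$ independent triples. Then $r\le m^2/4+3t/m$, and the family of all subsets of $M$ has weight
\[
m^2-r+t\ge\beta_m .
\]
Equality holds only if $G[M]$ is the disjoint union of $K_{\lceil m/2\rceil}$ and $K_{\lfloor m/2\rfloor}$.
\end{lem}

\begin{proof}
The weight is $m+2\binom m2-r+t=m^2-r+t$. In the complement of $G[M]$, an edge $uv$ lies in at least $\deg u+\deg v-m$ triangles. Summing over all edges and applying the Cauchy--Schwarz inequality yields
\[
3t\ge\sum_{u\in M}(\deg u)^2-mr\ge\frac{4r}{m}\Big(r-\frac{m^2}{4}\Big).
\]
If $r\ge m^2/4$, the right side is at least $m(r-m^2/4)$. This proves the first claim.

If $r=\lfloor m^2/4\rfloor+y$ with $y\ge1$, it follows that $t\ge\frac m3\cdot\frac{3y}4>y$, so the weight exceeds $\beta_m$. If $r\le\lfloor m^2/4\rfloor$, the weight is at least $\beta_m$, with equality only when $r=\lfloor m^2/4\rfloor$ and $t=0$. In that case the complement of $G[M]$ is a balanced complete bipartite graph, by the equality case of Mantel's theorem~\cite{Mantel}.
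\end{proof}

We want to show that a large family of small weight is essentially supported on at most $k$ vertices. We first discard the vertices and pairs that lie in few members. Put
\[
\theta=2^k/k^{10}\qquad\text{and}\qquad\delta=\lceil\log\theta\rceil=\lceil k-10\log k\rceil .
\]

\begin{lem}\label{lem:prune}
Let $G$ be twin-free with $b(G)\le k^2$, and let $I$ be an independent set with $|I|\ge2^k/k^7$. Then there is a down-closed family $\LL\subseteq\K_I$ with $|\LL|\ge|I|-2^k/k^8$ that has the following properties, where $M$ is the union of the members of $\LL$ and $m=|M|$.
\begin{enumerate}[label=(\alph*)]
\item Every member of $\LL$ of size at most $2$ is contained in at least $\theta$ members of $\LL$. Every vertex of $M$ lies in at least $\delta$ pairs of $\LL$, and every pair of $\LL$ lies in at least $\delta$ triples of $\LL$.
\end{enumerate}
If $m\le k+30\log k$, then also:
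\begin{enumerate}[label=(\alph*),resume]
\item There is a set $Z\subseteq M$ with $|Z|=O(\log k)$ such that $\LL$ contains every subset of $M\setminus Z$ of size at most $3$.
\item All but $O(\log^2k)$ pairs of vertices of $M$ belong to $\LL$.
\item If $\tau_1,\dots,\tau_h$ are disjoint pairs in $\LL$, then there are $O(\log^2k)$ choices of $j$ and $w\in M\setminus\tau_j$ with $\tau_j\cup\{w\}\notin\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\K_I$. As long as some singleton or pair of the current family is contained in fewer than $\theta$ members, delete all these members. The family remains down-closed. By~\eqref{eq:key} there are at most $k^2$ steps, so at most $k^2\theta=2^k/k^8$ members are lost. Let $\LL$ be the resulting family. Since $|\LL|\ge\theta$, the first statement of (a) also holds for the empty set. A member $\sigma$ that can be extended by exactly $a$ single vertices is contained in at most $2^a$ members. This gives the rest of (a).

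Now assume that $m\le k+30\log k$. Let $\rho\subseteq M$ with $|\rho|\le1$. Suppose that $\sigma_1,\dots,\sigma_g$ are disjoint subsets of $M\setminus\rho$ of size at most $3$ with $\rho\cup\sigma_i\notin\LL$ for every $i$. A member of $\LL$ containing $\rho$ contains none of the $\sigma_i$. Therefore $\theta\le2^m(7/8)^g$, and so
\begin{equation}\label{eq:disjoint}
g=O(\log k).
\end{equation}

For (b), let $Z$ be the union of a maximal collection of disjoint subsets of $M$ of size at most $3$ that are not in $\LL$, and apply~\eqref{eq:disjoint} with $\rho=\emptyset$.

For (c), every missing pair meets $Z$, and by (a) each vertex lies in at most $m-\delta=O(\log k)$ missing pairs.

For (d), the missing triple $\tau_j\cup\{w\}$ meets $Z$. At most $|Z|$ of the pairs $\tau_j$ meet $Z$, and by (a) each of them allows at most $m-\delta$ choices of $w$. In all other cases $w\in Z$, and for each such $w$ there are $O(\log k)$ choices of $j$ by~\eqref{eq:disjoint} with $\rho=\{w\}$.
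\end{proof}

The next lemma is the extremal result on set families that we need. Its proof adapts the inductive proof of Mantel's theorem.

\begin{lem}\label{lem:core}
In the setting of Lemma~\ref{lem:prune}, suppose that $b(G)\le\beta_k$. Then
\[
\delta<m\le k\qquad\text{and}\qquad b(G)\ge\wt(\LL)\ge\tfrac34m^2-O(\log^2k).
\]
\end{lem}

\begin{proof}
We have $m>\delta$ by Lemma~\ref{lem:prune}(a). Let $e$ be the number of pairs in $\LL$, let $s$ be the number of adjacent ones among them, and let $t$ be the number of independent triples in $\LL$. Then $\wt(\LL)=m+e+s+t$.

Choose a maximal collection $\tau_1,\dots,\tau_h$ of disjoint non-adjacent pairs in $\LL$, and put $R_j=M\setminus(\tau_1\cup\dots\cup\tau_j)$. Let $a_j$ be the number of vertices $w\in R_j$ with $\tau_j\cup\{w\}\in\LL$. For each such $w$, either $\tau_j\cup\{w\}$ is an independent triple, or $w$ forms an adjacent pair of $\LL$ with a vertex of $\tau_j$. Different choices of $(j,w)$ give different triples or pairs. By maximality, all pairs of $\LL$ inside $R_h$ are adjacent. Writing $e'$ for their number, we obtain
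\begin{equation}\label{eq:matching}
s+t\ge\sum_{j=1}^ha_j+e'.
\end{equation}
We use this inequality twice.

\medskip
\textbf{Step 1: $m\le k+30\log k$.}
By Lemma~\ref{lem:prune}(a), we have $a_j\ge\delta-2(j-1)$. If $2h\ge\delta$, the first $\lceil\delta/2\rceil$ terms of the sum in~\eqref{eq:matching} add up to at least $\delta^2/4$. If $2h<\delta$, the sum is at least
\[
h(\delta-h)=\frac{\delta^2}4-\frac{(\delta-2h)^2}4 .
\]
In this case $R_h$ has at least $\delta-2h$ vertices, each of which lies in at least $\delta-2h$ pairs of $\LL$ inside $R_h$, so $e'\ge(\delta-2h)^2/2$. Thus $s+t\ge\delta^2/4$ in both cases. Since $e\ge m\delta/2$, it follows that
\[
\frac{m\delta}2+\frac{\delta^2}4\le\wt(\LL)\le\frac{3k^2}4+1 .
\]
With $\delta\ge k-10\log k$, this gives $m\le k+20\log k+o(1)$.

\medskip
\textbf{Step 2: the sharp estimate.}
Parts (c) and (d) of Lemma~\ref{lem:prune} now apply. Put $q=|R_h|=m-2h$. Then $e\ge\binom m2-O(\log^2k)$, and~\eqref{eq:matching} gives
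\[
s+t\ge\sum_{j=1}^h(m-2j)+\binom q2-O(\log^2k)=\frac{m^2-2m+q^2}{4}-O(\log^2k).
\]
Hence
\[
\wt(\LL)\ge m+\binom m2+\frac{m^2-2m}4-O(\log^2k)=\frac34m^2-O(\log^2k).
\]
For $m\ge k+1$ this would exceed $\beta_k$, so $m\le k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thr:main}}\label{subsec:proof}

Here is the statement once more.

\begin{recall}{\ref{thr:main}}
Let $k$ be sufficiently large, and let $G$ be a twin-free graph of order $n$ without isolated vertices such that $b(G)\le\beta_k$. Then $n\le2^k+k-1$, with equality if and only if $G\cong G_k$. Moreover, if $n\ge0.9\cdot2^k$, then $b(G)=\beta_k$ and $G$ is obtained from $G_k$ by deleting vertices outside the core.
\end{recall}

So far we can only control one independent set at a time. The main remaining task is to show that a single independent set contains almost all vertices. The obstacle would be a biclique with two large sides. We show that in the presence of such a biclique, non-adjacent pairs also contribute two bicliques each.

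\begin{lem}\label{lem:nolarge}
If $G$ is twin-free and $b(G)\le\beta_k$, then every biclique has a side with fewer than $2^k/k^7$ vertices.
\end{lem}

\begin{proof}
Suppose that some biclique has sides $I$ and $J$, both of size at least $2^k/k^7$. We use the letter $x$ for the functions on $I$ defined above, and $y$ for their counterparts on $J$.

Apply Lemmas~\ref{lem:core} and~\ref{lem:prune}(b) to $J$. This gives a set $D\subseteq V(G)\setminus J$ with $k-O(\log k)\le|D|\le k$, all of whose subsets of size at most $3$ belong to $\K_J$. The set $D$ is disjoint from $I$, since $y_z=1=y_\emptyset$ for $z\in I$. By~\eqref{eq:key}, it contains at most $k^2$ independent triples. So by Lemma~\ref{lem:mantel}, it contains at most $|D|^2/4+O(k)$ non-adjacent pairs. The number of patterns $(A,B)$ whose support is a pair in $D$ is therefore at least $\frac34k^2-O(k\log k)$.

Let $(A,B)$ be one of these patterns. Let $T_J\subseteq J$ and $T_I\subseteq I$ be the sets with indicator functions $y_{A,B}$ and $x_{B,A}$, respectively. Then $T_J\ne\emptyset$ by Lemma~\ref{lem:basis}. Since all edges between $I$ and $J$ are present, $A\cup T_I$ and $B\cup T_J$ are the sides of an induced complete bipartite graph. Extend it to a biclique $X_{A,B}$ with sides $P\supseteq A\cup T_I$ and $Q\supseteq B\cup T_J$. As $Q$ contains a vertex of $J$, we have $P\cap J=\emptyset$ and $Q\cap I=\emptyset$. The adjacencies to $A$ and $B$ now force
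\[
X_{A,B}\cap J=T_J\qquad\text{and}\qquad X_{A,B}\cap I=T_I .
\]
By Lemma~\ref{lem:basis}, the bicliques $X_{A,B}$ have distinct intersections with $J$. Since $b(G)\le\beta_k$, they account for all but $O(k\log k)$ bicliques of $G$.

Let $W\subseteq\mathbb R^I$ be the span of the traces on $I$ of all bicliques. For every pair $\{d,e\}\in\K_I$, the space $W$ contains $x_dx_e$ or $x_d-x_dx_e$ by Lemma~\ref{lem:trace}, and these functions are linearly independent. Lemmas~\ref{lem:core} and~\ref{lem:prune}(c), applied to $I$, thus give
\[
\dim W\ge\tfrac12k^2-O(k\log k).
\]
Let $U$ be the span of the constant function $1$ and the functions $x_d$ with $d\in D$, so that $\dim U\le k+1$. If $A\cup B=\{d,e\}$, then the trace $x_{B,A}$ of $X_{A,B}$ is congruent to $\pm x_dx_e$ modulo $U$. The other bicliques contribute only $O(k\log k)$ to the dimension of $W$. Hence there is a set $\mathcal P$ of at least $\frac12k^2-O(k\log k)$ pairs $\{d,e\}\subseteq D$ whose products $x_dx_e$ are linearly independent modulo $U$.

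To each $\{d,e\}\in\mathcal P$ we assign the two functions
\[
\begin{cases}
x_d(1-x_e)\ \text{ and }\ x_e(1-x_d)&\text{if $d$ and $e$ are adjacent,}\\
x_dx_e\ \text{ and }\ (1-x_d)(1-x_e)&\text{otherwise.}
\end{cases}
\]
Each is congruent to $\pm x_dx_e$ modulo $U$. So they are non-zero, and functions assigned to different pairs are different. The two functions of one pair differ as well, because they indicate disjoint sets. All of them are traces of bicliques: the first three by Lemma~\ref{lem:trace}, and the last one because it is the trace of $X_{\{d,e\},\emptyset}$. Thus
\[
b(G)\ge2|\mathcal P|\ge k^2-O(k\log k)>\beta_k,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:indep}
If $G$ is twin-free of order $n$ and $b(G)\le\beta_k$, then $G$ has a maximal independent set $I$ with $|I|\ge n-2^{k+1}/k^5$.
\end{cor}

\begin{proof}
Take a maximum matching. Each of its edges lies in a biclique, and by Lemma~\ref{lem:nolarge} a biclique contains fewer than $2^k/k^7$ of them. So the matching has at most $2^k/k^5$ edges. The uncovered vertices form an independent set, which we extend to a maximal one.
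\end{proof}

The last lemma removes the error term. Given a set $M\subseteq V(G)\setminus I$, we call a pattern \emph{small} if its support is a subset of $M$ of size $1$ or $2$.

\begin{lem}\label{lem:finish}
Let $I$ be a maximal independent set of a twin-free graph $G$. Let $M$ be a set of at least three vertices, all of whose subsets of size at most $3$ belong to $\K_I$. If $b(G)$ equals the number of small patterns, then $V(G)=I\cup M$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:trace} and~\ref{lem:basis}, the small patterns give $b(G)$ distinct non-empty traces. So the trace of every biclique is $x_{A,B}$ for a small pattern $(A,B)$, and no two bicliques have the same trace.

Suppose that there is a vertex $z\notin I\cup M$. Since $I$ is maximal, $x_z\neq0$. Hence $x_z$ is a trace by Lemma~\ref{lem:trace}, say $x_z=x_{A,B}$ with $(A,B)$ small.

\medskip
\textbf{Case 1: $|A\cup B|=2$.}
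Choose $e\in M\setminus(A\cup B)$. One of $(\{z,e\},\emptyset)$ and $(\{z\},\{e\})$ is a pattern. Its function is $x_{A\cup\{e\},B}$ or $x_{A,B\cup\{e\}}$. By Lemma~\ref{lem:basis}, this function is non-zero and differs from the function of every small pattern. By Lemma~\ref{lem:trace} it is a trace, which is impossible.

\medskip
\textbf{Case 2: $x_z=x_d$ for some $d\in M$.}
Let $e\in M\setminus\{d\}$. If $z$ and $e$ are not adjacent, then $x_zx_e=x_dx_e$ is a trace. By Lemma~\ref{lem:basis}, the pair $(\{d,e\},\emptyset)$ must then be a pattern, so $d$ and $e$ are not adjacent. Likewise, if $z$ and $e$ are adjacent, then $x_d(1-x_e)$ is a trace, so $d$ and $e$ are adjacent. Thus $z$ and $d$ have the same neighbours in $M\setminus\{d\}$.

Let $X$ be a biclique that contains $z$ or $d$, and let $T$ be its trace, given by the small pattern $(A',B')$. Since $T$ lies in one side of $X$, the function $x_z=x_d$ is constant on $T$. This forces $d\in A'\cup B'$, as otherwise both $x_{A'\cup\{d\},B'}$ and $x_{A',B'\cup\{d\}}$ would be non-zero by Lemma~\ref{lem:basis}. Replacing $d$ by $z$ in $(A',B')$ gives another pattern with the same function. We apply Lemma~\ref{lem:trace} to both patterns. As $X$ is the only biclique with trace $T$, it contains both $z$ and $d$. They lie in the same side, since they have the same neighbours in the non-empty set $T$.

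Every edge at $z$ or $d$ lies in such a biclique $X$. Hence $N(z)=N(d)$, contradicting the assumption that $G$ is twin-free.
\end{proof}

We can now prove Theorem~\ref{thr:main}. There is nothing to show if $n<0.9\cdot2^k$, so assume that $n\ge0.9\cdot2^k$. Take $I$ as in Corollary~\ref{cor:indep}, and take $\LL$ and $M$ as in Lemma~\ref{lem:prune}. Then
\begin{equation}\label{eq:Lsize}
|\LL|\ge n-\frac{2^{k+1}}{k^5}-\frac{2^k}{k^8},
\end{equation}
which is greater than $\frac78\cdot2^k$. Since $|M|\le k$ by Lemma~\ref{lem:core}, we must have $|M|=k$. Moreover, $\LL$ contains every subset of $M$ of size at most $3$, because a missing one would exclude at least $2^{k-3}$ subsets of $M$ from the down-closed family $\LL$. Lemma~\ref{lem:mantel} and~\eqref{eq:key} give
\[
\beta_k\le\wt(\LL)\le b(G)\le\beta_k .
\]
So $b(G)=\beta_k$, and $G[M]$ is the disjoint union of $K_{\lceil k/2\rceil}$ and $K_{\lfloor k/2\rfloor}$. In particular, $M$ contains no independent triple, and there are exactly $\beta_k$ small patterns. Lemma~\ref{lem:finish} yields $V(G)=I\cup M$.

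The neighbourhoods of the vertices of $I$ are therefore distinct non-empty subsets of $M$. This means that $G$ is obtained from $G_k$ by deleting vertices outside the core. Hence $n\le2^k+k-1$, with equality only for $G_k$. Conversely, $G_k$ attains equality by Proposition~\ref{prop:constr}. \qed

\subsection{Proof of Theorem~\ref{thr:alln}}

Let $2^k+k-1\le n<2^{k+1}+k$ with $k\ge7$. Proposition~\ref{prop:constr} gives $f(n)\le\beta_{k+1}$, and
\[
\beta_{k+1}\le\frac{3(k+1)^2+1}{4}<k^2
\]
since $k^2-6k-4>0$. This proves (a). For large $k$, Theorem~\ref{thr:main} gives $f(n)\ge\beta_k$. As $k=\log n+O(1)$, statement (b) follows.

The upper bound in (c) is again Proposition~\ref{prop:constr}, and the equality for $n\ge0.9\cdot2^k$ follows from Theorem~\ref{thr:main}. Finally, let $n\ge(\frac12+\frac1k)2^k$ and let $G$ attain $f(n)$, so that $b(G)\le\beta_k$. Choose $I$, $\LL$ and $M$ as in the proof of Theorem~\ref{thr:main}. Then~\eqref{eq:Lsize} gives $|\LL|>2^{k-1}$, so $|M|\ge k$. By Lemma~\ref{lem:core}, we have $b(G)\ge\frac34k^2-O(\log^2k)$. \qed

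\section{Twin-free graphs without induced $4$-cycles}\label{sec:C4}

If $G$ has no induced $C_4$, then all its bicliques are stars. This makes the analogue of Lemma~\ref{lem:nolarge} trivial, and the rest of the argument also becomes shorter.

\begin{recall}{\ref{thr:C4}}
Let $k$ be sufficiently large, and let $G$ be a twin-free graph of order $n$ with no isolated vertex and no induced $C_4$. If $b(G)\le k^2$, then $n\le2^k+k-1$, with equality if and only if $G\cong G_{k,0}$.
\end{recall}

\begin{proof}
The graph $G_{k,0}$ is the union of a clique and an independent set, so it has no induced $C_4$. It attains equality by Proposition~\ref{prop:constr}. It remains to show that $n\ge2^k+k-1$ implies $G\cong G_{k,0}$.

A star contains at most one edge of a matching, so every matching in $G$ has at most $k^2$ edges. Hence $G$ has a maximal independent set $I$ with $|I|\ge n-2k^2$. Take $\LL$, $M$ and $m$ as in Lemma~\ref{lem:prune}, and note that $|\LL|>\frac78\cdot2^k$.

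Every pair $\{d,e\}\in\LL$ is contained in at least $\theta\ge2$ members $\sigma$ of $\LL$. The corresponding functions $x_\sigma$ are linearly independent and vanish outside $N(d)\cap N(e)$. So $d$ and $e$ have at least two common neighbours in $I$, and they must be adjacent since there is no induced $C_4$.

Thus every pair in $\LL$ contributes $2$ to the weight. Lemma~\ref{lem:prune}(a) gives $m\delta\le\wt(\LL)\le k^2$, so $m\le k+30\log k$. Lemma~\ref{lem:prune}(c) then gives
\[
k^2\ge\wt(\LL)\ge m^2-O(\log^2k),
\]
so $m\le k$. As before, $|\LL|>\frac78\cdot2^k$ now implies that $m=k$ and that $\LL$ contains all subsets of $M$ of size at most $3$. In particular, $M$ is a clique, there are $k^2$ small patterns, and $b(G)=k^2$. By Lemma~\ref{lem:finish}, we have $V(G)=I\cup M$. The vertices of $I$ have distinct non-empty neighbourhoods in $M$, and there are at least $2^k-1$ of them. Hence $G\cong G_{k,0}$.
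\end{proof}

\section{Further thoughts}\label{sec:conc}

We have not computed how large $k$ must be in Theorems~\ref{thr:main} and~\ref{thr:C4}, and the value that our estimates give is likely to be far from optimal. Some lower bound on $k$ is necessary. As noted in~\cite{GM}, attaching a leaf to every vertex of a cycle $C_j$ with $j\ge5$ gives a twin-free graph with $2j$ vertices and $j$ bicliques. For $j=\beta_5=19$, this graph has $38$ vertices, whereas $G_5$ has only $36$. From $k=6$ on, $G_k$ is the larger of the two.

\begin{question}
Is it true for every $k\ge6$ that $G_k$ is the largest twin-free graph without isolated vertices that has at most $\beta_k$ bicliques?
\end{question}

The constant $0.9$ in Theorems~\ref{thr:main} and~\ref{thr:alln} was chosen for convenience, and the proof works for any constant greater than $\frac78$. It cannot be lowered to $\frac34$. To see this, fix adjacent core vertices $d$ and $e$ of $G_k$, and delete all vertices $v_S$ with $d,e\in S$. The remaining graph is twin-free and has $\frac34\cdot2^k+k-1$ vertices. In the list from the proof of Proposition~\ref{prop:constr}, the stars centred at $d$ and at $e$ with no second core vertex are no longer maximal, so there are at most $\beta_k-2$ bicliques.

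Theorem~\ref{thr:alln} determines $f(n)$ exactly for a positive proportion of all $n$, and up to an error of $O((\log\log n)^2)$ for almost all $n$. It also shows that nearly the whole increase from $\beta_{k-1}$ to $\beta_k$ takes place while $n$ grows from $2^{k-1}$ to $(1+\frac2k)2^{k-1}$. Inside this short interval, our bounds differ by a term of order $\log n$.

\begin{question}
What is the exact value of $f(n)$ for all large $n$? In particular, how does $f(2^k+j)-\beta_k$ grow as a function of $j$ for $k\le j\le2^k/k$?
\end{question}

\begin{thebibliography}{10}

\bibitem{ABH}
N.~Alon, T.~Bohman, and H.~Huang.
More on the bipartite decomposition of random graphs.
\emph{J. Graph Theory}, 84:45--52, 2017. arXiv:1409.6165.

\bibitem{ARS}
R.~P. Anstee, L.~R\'onyai, and A.~Sali.
Shattering news.
\emph{Graphs Combin.}, 18:59--73, 2002.

\bibitem{CW}
S.~Cambie and S.~Wagner.
The minimum number of maximal independent sets in twin-free graphs.
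arXiv preprint, 2022.

\bibitem{GKL}
S.~Gaspers, D.~Kratsch, and M.~Liedloff.
On independent sets and bicliques in graphs.
\emph{Algorithmica}, 62:637--658, 2012.

\bibitem{GGM}
M.~Groshaus, A.~Guedes, and L.~Montero.
Almost every graph is divergent under the biclique operator.
\emph{Discrete Appl. Math.}, 201:130--140, 2016. arXiv:1408.6063.

\bibitem{GM}
M.~Groshaus and L.~Montero.
Tight lower bounds on the number of bicliques in false-twin-free graphs.
arXiv:1510.01165, 2015.

\bibitem{Mantel}
W.~Mantel.
Problem 28.
\emph{Wiskundige Opgaven}, 10:60--61, 1907.

\bibitem{MM65}
J.~W. Moon and L.~Moser.
On cliques in graphs.
\emph{Israel J. Math.}, 3:23--28, 1965.

\bibitem{NS}
E.~A. Nordhaus and B.~M. Stewart.
Triangles in an ordinary graph.
\emph{Canad. J. Math.}, 15:33--41, 1963.

\bibitem{Prisner}
E.~Prisner.
Bicliques in graphs I: Bounds on their number.
\emph{Combinatorica}, 20:109--117, 2000.

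\end{thebibliography}

\end{document}
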